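\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathcal{H}^{n-2}}

\title[A short proof of two weighted extension inequalities]{A short proof of the Sobolev--Stein and Sobolev--Mizohata--Takeuchi inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett, Guti\'errez, Nakamura and Oliveira proved Sobolev variants of the Stein and Mizohata--Takeuchi inequalities for strictly convex hypersurfaces $S\subset\R^n$. We give a short, self-contained proof of both. The main observation is that, on the intersection of $S$ with a translate of itself, a certain positive combination of the two unit normals defines an injective and expanding map. This replaces the explicit Jacobian computations of the original proof, and no Wigner transforms or bounds for fractional integrals are needed. The argument also lowers the powers of the curvature quotient in the two inequalities from $\frac{5n-8}{4}$ and $\frac{9n-12}{4}$ to $\frac{n-1}{2}$.
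\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: weighted extension inequalities}
Let $n\geq2$, and let $S\subset\R^n$ be a smooth hypersurface with surface measure $\dd\sigma$ and Gauss map $N$. The Stein and Mizohata--Takeuchi problems (see \cite{Stein,BRV}) ask how far weighted $L^2$ norms of
\[
\widehat{g\dd\sigma}(x)=\int_S g(u)e^{-2\pi ix\cdot u}\,\dd\sigma(u)
\]
are controlled by integrals of the weight along lines normal to $S$. We write these line integrals as
\[
Xw(\omega,v)=\int_\R w(v+t\omega)\,\dd t\quad(\omega\in\Sph,\ v\in\omega^\perp),\qquad X_Sw(u,v)=Xw(N(u),v).
\]
In the original formulations $X_Sw(u,\cdot)$ is measured in $L^\infty(T_uS)$. Cairo \cite{Cairo} showed that the resulting global inequalities are false; see \cite{CFKOZZ} for the local ones. Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO}, building on an idea of Dendrinos, Mustata and Vitturi \cite{DMV}, proved substitutes in which $L^\infty$ is replaced by $\dot H^s$ with $s<\frac{n-1}{2}$. The aim of this note is to simplify their proof.

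\subsection{The Sobolev variants}
We work in the setting of \cite{BGNO}. Thus $S$ is a compact piece of the graph of a smooth strictly convex function, so that $N$ is injective, and the shape operator $\dd N_u$ is positive definite at every point. The set $N(S)$ is geodesically convex, and
\begin{equation}\label{cone}
N(u)\cdot N(u')\geq\tfrac12\qquad(u,u'\in S).
\end{equation}
Let $\kappa_-$ and $\kappa_+$ be the smallest and largest principal curvatures occurring on $S$. The \emph{curvature quotient} is $Q(S)=\kappa_+/\kappa_-$.

For distinct $u,u'\in S$, let $R_uu'$ denote the point $u''\in S\setminus\{u'\}$, when there is one, such that
\begin{equation}\label{defR}
(u'-u'')\cdot N(u)=0\qquad\text{and}\qquad N(u)\wedge N(u')\wedge N(u'')=0,
\end{equation}
and set $R_uu=u$. Let $J(u,u')$ be the Jacobian factor of the substitution $u''=R_uu'$ for fixed $u'$, so that
\begin{equation}\label{defJ}
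\int_S\Phi(R_uu')J(u,u')\,\dd\sigma(u)=\int_S\Phi(u'')\,\dd\sigma(u'').
\end{equation}
Integrals involving $R_uu'$ are taken over the set where it exists. Its differentiability is a hypothesis in \cite{BGNO}; we check in Remark \ref{rem:smooth} that it exists uniquely and smoothly on an open set, so that these definitions make sense. Finally, put
\begin{gather*}
I_{S,s}(g_1,g_2)(u)=\int_S\frac{g_1(u')g_2(R_uu')}{|u'-R_uu'|^s}J(u,u')\,\dd\sigma(u'),\\
\supp^*(g)=\{u\in S: R_uu'\in\supp(g)\text{ for some }u'\in\supp(g)\}.
\end{gather*}

\begin{theorem}[Sobolev--Stein inequality]\label{thm:St}
Let $S$ be as above and $s<\frac{n-1}{2}$. For all $g\in L^2(S)$ and $w\in L^1(\R^n)$,
\[
\left|\int_{\R^n}|\widehat{g\dd\sigma}|^2w\right|\leq\sqrt2\,Q(S)^{\frac{n-1}{2}}\int_SI_{S,2s}(|g|^2,|g|^2)(u)^{1/2}\,\|X_Sw(u,\cdot)\|_{\dot H^s(T_uS)}\,\dd\sigma(u).
\]
\end{theorem}

\begin{theorem}[Sobolev--Mizohata--Takeuchi inequality]\label{thm:MT}
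Under the same hypotheses,
\[
\left|\int_{\R^n}|\widehat{g\dd\sigma}|^2w\right|\leq c_{n,s}\,Q(S)^{\frac{n-1}{2}}\diam(S)^{\frac{n-1}{2}-s}\,\|g\|_{L^2(S)}^2\sup_{u\in\supp^*(g)}\|X_Sw(u,\cdot)\|_{\dot H^s(T_uS)}.
\]
\end{theorem}

\begin{remark}[Constants and weights]
These are Theorems 1.7 and 1.8 of \cite{BGNO}, in the full form given in Theorems 4.11 and 4.13 there, with better constants. The exponents of $Q(S)$ in \cite{BGNO} are $\frac{5n-8}{4}$ and $\frac{9n-12}{4}$, and
\[
\tfrac{n-1}{2}\leq\tfrac{5n-8}{4}<\tfrac{9n-12}{4},
\]
with equality only when $n=2$. The weight may change sign. Its integrability serves only to justify Fubini's theorem; the corresponding identity in \cite{BGNO} is derived for test functions.
\end{remark}

\begin{remark}[Comparison with the original proof]
Both proofs pass from a pair $(u',u'')$ to the point $u$ in \eqref{defR} and the chord $\xi=u'-u''$. In \cite{BGNO} one fixes $u$, which is natural for the Wigner transform constructed there. One must then bound the quotient of $J$ by the Jacobian $\widetilde J$ of $u'\mapsto\xi$. This uses explicit Jacobian formulae obtained by stereographic projection (Section 6 there), a lower bound for $\widetilde J$ in the exterior algebra (Proposition 4.16), and a comparison of the distances between $u,u',u''$ (Section 5). The second theorem further requires an $L^1\times L^1\to L^{1/2}$ bound for $I_{S,s}$ (Section 7).

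We fix $\xi$ instead. Then $u'$ ranges over $S\cap(S+\xi)$, and $N(u)$ is a positive combination of the normals to the two surfaces. As a function of $u'$ it therefore behaves like the Gauss map of a convex surface with curvatures at least $\kappa_-$. The resulting inequality, Proposition \ref{prop:key}, gives both theorems by Cauchy--Schwarz. We use $J$ only through \eqref{defJ}, and we do not recover the explicit formulae of \cite{BGNO}.
\end{remark}

\begin{remark}[Relation to earlier work]
The correspondence \eqref{defR}, the variable $\xi$, and the use of Cauchy--Schwarz for fixed $u$ all come from \cite{BGNO}. Proposition \ref{prop:key} plays the role of their bound for $J/\widetilde J$; our contribution is its proof and its constant. An estimate of the same kind appears in work of Bennett, Bez, Guti\'errez, Nakamura and Oliveira \cite[Theorem 3.2 and Lemma 3.3]{BBGNO}, who control the Hilbert--Schmidt norm of the kernel $\widehat w(u'-u'')$ by an $L^2$ norm of $Xw$ over midpoint directions. We prove Theorem \ref{thm:MT} by applying such a bound to each block of a dyadic decomposition. That decomposition is the one used by Kenig and Stein \cite{KS} and adapted to surfaces in \cite{BGNO}. Intersections of a convex body with its translates are a classical subject; see for example \cite{MRS}. Tierney \cite{Tierney} has recently extended the Wigner approach to curves in $\R^n$.
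\end{remark}

\noindent\textbf{Structure of the paper.} In Section \ref{sec:main} we state two geometric propositions and deduce the theorems from them. The propositions are proved in Sections \ref{sec:dist} and \ref{sec:key}. No result from the papers above is used.

\medskip
\noindent\textbf{Notation.} We write $A\lesssim B$ if $A\leq cB$ with $c$ depending only on $n$ and $s$. We set $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$ and $\|f\|_{\dot H^s}^2=\int|\widehat f(\xi)|^2|\xi|^{2s}\dd\xi\in[0,\infty]$. Surface measure on $\Sph$ is $\dd\omega$, and $\HH$ is Hausdorff measure (counting measure when $n=2$). The Gaussian curvature of $S$ is $K=\det\dd N$.

\section{Chords and midpoints}\label{sec:main}

From now on we replace $S$ by its interior. This removes a null set and cannot increase the right-hand sides in the theorems. The Gauss map is now a diffeomorphism from $S$ onto an open geodesically convex subset of $\Sph$. The diagonal of $S\times S$ is also null, and we omit it from all integrals.

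\subsection{A change of variables inequality}
We need the following elementary consequences of convexity.

\begin{proposition}[Distance estimates]\label{prop:dist}
For distinct $u',u''\in S$,
\begin{gather}
N(u')\cdot(u'-u'')>0,\label{support}\\
|N(u')-N(u'')|\leq\kappa_+|u'-u''|,\label{upper}\\
\kappa_-|u'-u''|\leq2|N(u')\wedge N(u'')|.\label{lower}
\end{gather}
\end{proposition}

For distinct $u',u''\in S$, let $\nu(u',u'')$ be the unit vector in the direction of
\[
\bigl[N(u'')\cdot(u''-u')\bigr]N(u')+\bigl[N(u')\cdot(u'-u'')\bigr]N(u'').
\]
This vector is orthogonal to $u'-u''$. By \eqref{support} and the triangle inequality,
\begin{equation}\label{ab}
\nu(u',u'')=aN(u')+bN(u''),\qquad a,b>0,\quad a+b\geq1,
\end{equation}
where $a,b$ are smooth functions of $(u',u'')$. In particular $\nu(u',u'')$ lies on the geodesic arc from $N(u')$ to $N(u'')$. It is therefore the normal at a unique point $m(u',u'')\in S$, which we call the \emph{midpoint} of $u'$ and $u''$.

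The vectors $N(u')$ and $N(u'')$ span a plane. By \eqref{support}, the only unit vectors in this plane orthogonal to $u'-u''$ are $\pm\nu(u',u'')$, and $-\nu(u',u'')\notin N(S)$ by \eqref{cone}. Hence \eqref{defR} says precisely that $u=m(u',u'')$. By \eqref{defJ} and Tonelli's theorem, for Borel $G\geq0$,
\begin{equation}\label{fubini}
\iint G\bigl(m(u',u''),u',u''\bigr)\,\dd\sigma(u')\dd\sigma(u'')=\int_S\int_SG(u,u',R_uu')J(u,u')\,\dd\sigma(u')\dd\sigma(u).
\end{equation}

Our main estimate is the following.

\begin{proposition}[Change of variables inequality]\label{prop:key}
For every Borel function $F\geq0$ on $\{(\omega,\xi):\omega\in\Sph,\ \xi\in\omega^\perp\}$,
\[
\iint F\bigl(\nu(u',u''),u'-u''\bigr)\,\dd\sigma(u')\dd\sigma(u'')\leq\frac{2}{\kappa_-^{n-1}}\int_{\Sph}\int_{\omega^\perp}F(\omega,\xi)\,\dd\xi\,\dd\omega.
\]
\end{proposition}

To apply it, note that Fubini's theorem gives
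\begin{equation}\label{pairing}
\int_{\R^n}|\widehat{g\dd\sigma}|^2w=\iint g(u')\overline{g(u'')}\,\widehat w(u'-u'')\,\dd\sigma(u')\dd\sigma(u'').
\end{equation}
It also shows that the Fourier transform of $Xw(\omega,\cdot)$ is the restriction of $\widehat w$ to $\omega^\perp$, so that
\[
M(\omega):=\|Xw(\omega,\cdot)\|_{\dot H^s(\omega^\perp)}=\left(\int_{\omega^\perp}|\widehat w(\xi)|^2|\xi|^{2s}\,\dd\xi\right)^{1/2}.
\]
Take $F(\omega,\xi)=\mathbf 1_E(\omega)|\widehat w(\xi)|^2|\xi|^{2s}$ in Proposition \ref{prop:key}. For every Borel set $E\subset\Sph$ we obtain
\begin{equation}\label{HS}
\iint_{\nu(u',u'')\in E}|\widehat w(u'-u'')|^2|u'-u''|^{2s}\,\dd\sigma(u')\dd\sigma(u'')\leq\frac{2}{\kappa_-^{n-1}}\int_EM(\omega)^2\,\dd\omega.
\end{equation}

\subsection{Proof of the Sobolev--Stein inequality (Theorem \ref{thm:St})}
Set
\[
B(u)=\int_S|\widehat w(u'-R_uu')|^2|u'-R_uu'|^{2s}J(u,u')\,\dd\sigma(u').
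\]
By \eqref{pairing}, \eqref{fubini} and the Cauchy--Schwarz inequality in $u'$,
\begin{align*}
\left|\int_{\R^n}|\widehat{g\dd\sigma}|^2w\right|&\leq\int_S\int_S|g(u')|\,|g(R_uu')|\,|\widehat w(u'-R_uu')|\,J(u,u')\,\dd\sigma(u')\dd\sigma(u)\\
&\leq\int_SI_{S,2s}(|g|^2,|g|^2)(u)^{1/2}B(u)^{1/2}\,\dd\sigma(u).
\end{align*}
Let $A\subset S$ be a Borel set. By \eqref{fubini}, $\int_AB\,\dd\sigma$ is the left-hand side of \eqref{HS} with $E=N(A)$. Since $\dd\omega=K(u)\dd\sigma(u)$ for $\omega=N(u)$, and $K\leq\kappa_+^{n-1}$, it follows that
\[
\int_AB\,\dd\sigma\leq2Q(S)^{n-1}\int_AM(N(u))^2\,\dd\sigma(u).
\]
As $A$ is arbitrary, $B(u)\leq2Q(S)^{n-1}M(N(u))^2$ for almost every $u$. This proves the theorem.\qed

\subsection{Proof of the Sobolev--Mizohata--Takeuchi inequality (Theorem \ref{thm:MT})}
Let $M_*$ be the supremum in the statement, which we may assume is finite. For each half-open dyadic cube $q\subset\R^n$, with side length $\delta\in2^{\mathbb Z}$, let
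\[
P_q=\bigl\{(u',u'')\in\supp(g)\times\supp(g):\ u'\in q,\ \delta/2<|u'-u''|\leq\delta\bigr\}.
\]
These sets partition the pairs of distinct points of $\supp(g)$, and $P_q$ is empty unless $\delta<2\diam(S)$.

Suppose that $P_q$ is nonempty, and fix $u_q\in q\cap S$. If $(u',u'')\in P_q$, then $m(u',u'')\in\supp^*(g)$, and so $M(\nu(u',u''))\leq M_*$. Since $\nu(u',u'')$ lies on the arc from $N(u')$ to $N(u'')$, \eqref{upper} also gives
\[
|\nu(u',u'')-N(u_q)|\leq|N(u'')-N(u')|+|N(u')-N(u_q)|\leq(1+\sqrt n)\kappa_+\delta.
\]
Thus $\nu$ maps $P_q$ into the set
\[
E=\bigl\{\omega\in\Sph:\ M(\omega)\leq M_*,\ |\omega-N(u_q)|\leq(1+\sqrt n)\kappa_+\delta\bigr\},
\]
which has measure $\lesssim(\kappa_+\delta)^{n-1}$. By \eqref{HS},
\[
\iint_{P_q}|\widehat w(u'-u'')|^2\,\dd\sigma(u')\dd\sigma(u'')\lesssim Q(S)^{n-1}\delta^{n-1-2s}M_*^2.
\]
Both $u'$ and $u''$ lie in the concentric triple $3q$, so the Cauchy--Schwarz inequality yields
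\[
\iint_{P_q}|g(u')|\,|g(u'')|\,|\widehat w(u'-u'')|\,\dd\sigma(u')\dd\sigma(u'')\lesssim Q(S)^{\frac{n-1}{2}}\delta^{\frac{n-1}{2}-s}M_*\|g\|_{L^2(S\cap3q)}^2.
\]
For fixed $\delta$ the cubes $3q$ overlap at most $3^n$ times. We sum over these cubes, and then over dyadic $\delta<2\diam(S)$; the latter sum converges because $s<\frac{n-1}{2}$. In view of \eqref{pairing}, this proves the theorem.\qed

\section{Estimating distances: the proof of Proposition \ref{prop:dist}}\label{sec:dist}

Let $\theta\in(0,\pi/3]$ be the angle between $N(u')$ and $N(u'')$. Let $\gamma:[0,\theta]\to N(S)$ be the unit-speed geodesic from the first to the second, and put $c=N^{-1}\circ\gamma$. Then $\dot c=(\dd N_c)^{-1}\dot\gamma$, so
\[
|\dot c|\leq1/\kappa_-\qquad\text{and}\qquad r:=\dot c\cdot\dot\gamma\geq1/\kappa_+.
\]
The first bound gives $\kappa_-|u'-u''|\leq\theta\leq2\sin\theta$, which is \eqref{lower}.

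Next, $\gamma(\tau)=\cos(\tau-t)\gamma(t)+\sin(\tau-t)\dot\gamma(t)$, and $\dot c(t)$ is orthogonal to $\gamma(t)$. Hence, for $0\leq\tau\leq\theta$,
\begin{equation}\label{height}
\gamma(\tau)\cdot(u''-u')=\int_0^\theta\gamma(\tau)\cdot\dot c(t)\,\dd t=\int_0^\theta\sin(\tau-t)\,r(t)\,\dd t.
\end{equation}
Taking $\tau=0$, we find that
\[
N(u')\cdot(u'-u'')\geq\frac{1-\cos\theta}{\kappa_+}=\frac{|N(u')-N(u'')|^2}{2\kappa_+},
\]
which gives \eqref{support}. Adding the same inequality with $u'$ and $u''$ interchanged gives
\[
|N(u')-N(u'')|^2\leq\kappa_+\bigl(N(u')-N(u'')\bigr)\cdot(u'-u''),
\]
and \eqref{upper} follows.\qed

\begin{remark}[Uniqueness and smoothness of $R_uu'$]\label{rem:smooth}
Fix $u'$, and use geodesic polar coordinates centred at $N(u')$. If $N(u'')$ has radius $\theta$ and direction $e$, then by \eqref{ab} the vector $\nu(u',u'')$ has the same direction $e$ and some radius $\tau=\tau(\theta,e)\in(0,\theta)$. For this $\tau$ the integral in \eqref{height} vanishes. The function $r$ depends on $e$ but not on $\theta$, so differentiating in $\theta$ gives
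\[
\frac{\partial\tau}{\partial\theta}\int_0^\theta\cos(\tau-t)\,r(t)\,\dd t=\sin(\theta-\tau)\,r(\theta).
\]
Thus $\partial\tau/\partial\theta>0$. For each $e$ the radius $\theta$ ranges over an interval, so the smooth map $u''\mapsto m(u',u'')$ is a diffeomorphism from $S\setminus\{u'\}$ onto an open subset of $S$. Its inverse is $u\mapsto R_uu'$. This justifies \eqref{defJ}, and the inverse function theorem shows that $R_uu'$ and $J(u,u')$ are jointly smooth for $u\neq u'$.
\end{remark}

\section{Intersecting translates: the proof of Proposition \ref{prop:key}}\label{sec:key}

For $\xi\in\R^n\setminus\{0\}$, let $\Sigma_\xi=S\cap(S+\xi)$. If $p\in\Sigma_\xi$, the normals $N(p)$ and $N(p-\xi)$ are linearly independent. So $\Sigma_\xi$ is empty or a smooth $(n-2)$-dimensional manifold, with tangent spaces $T_pS\cap T_{p-\xi}S$. Consider the map
\[
\nu_\xi:\Sigma_\xi\to\Sph\cap\xi^\perp,\qquad\nu_\xi(p)=\nu(p,p-\xi)=aN(p)+bN(p-\xi),
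\]
where $a,b$ are as in \eqref{ab}.

\subsubsection*{Step 1: The map $\nu_\xi$ is injective and expanding}
For distinct $p,p'\in\Sigma_\xi$, two applications of \eqref{support} give
\[
\nu_\xi(p)\cdot(p-p')=a\,N(p)\cdot(p-p')+b\,N(p-\xi)\cdot\bigl((p-\xi)-(p'-\xi)\bigr)>0.
\]
By symmetry $\nu_\xi(p')\cdot(p-p')<0$, so $\nu_\xi(p)\neq\nu_\xi(p')$.

Now let $e\in T_p\Sigma_\xi$. Since $e$ is orthogonal to both normals, the derivatives of $a$ and $b$ do not contribute to $e\cdot\dd\nu_\xi(e)$, and
\[
e\cdot\dd\nu_\xi(e)=a\,e\cdot\dd N_p(e)+b\,e\cdot\dd N_{p-\xi}(e)\geq\kappa_-|e|^2.
\]
Hence $|\dd\nu_\xi(e)|\geq\kappa_-|e|$, and the Jacobian of $\nu_\xi$ is at least $\kappa_-^{n-2}$. It follows that
\begin{equation}\label{area}
\int_{\Sigma_\xi}F(\nu_\xi(p),\xi)\,\dd\HH(p)\leq\frac{1}{\kappa_-^{n-2}}\int_{\Sph\cap\xi^\perp}F(\omega,\xi)\,\dd\HH(\omega).
\end{equation}
When $n=2$ both sides are sums, and injectivity alone suffices.

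\subsubsection*{Step 2: Integrating in $\xi$}
We use two standard formulae. The first is the coarea formula for the map $(u',u'')\mapsto u'-u''$: for Borel $G\geq0$,
\begin{equation}\label{coarea}
\iint G(u',u'')\,\dd\sigma(u')\dd\sigma(u'')=\int_{\R^n}\int_{\Sigma_\xi}\frac{G(p,p-\xi)}{|N(p)\wedge N(p-\xi)|}\,\dd\HH(p)\,\dd\xi.
\end{equation}
To check the density, let $L$ be the differential of this map. Then $LL^*$ is the sum of the orthogonal projections onto $T_{u'}S$ and $T_{u''}S$. Its eigenvalues are $2$, repeated $n-2$ times, and $1\pm N(u')\cdot N(u'')$, so
\[
(\det LL^*)^{1/2}=2^{(n-2)/2}|N(u')\wedge N(u'')|.
\]
The power of $2$ cancels, because $p\mapsto(p,p-\xi)$ multiplies lengths by $\sqrt2$.

The second formula is
\begin{equation}\label{polar}
\int_{\R^n}\int_{\Sph\cap\xi^\perp}F(\omega,\xi)\,\dd\HH(\omega)\,\frac{\dd\xi}{|\xi|}=\int_{\Sph}\int_{\omega^\perp}F(\omega,\xi)\,\dd\xi\,\dd\omega.
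\end{equation}
Indeed, in polar coordinates $\xi=t\eta$, each side integrates $F(\omega,t\eta)$ against $t^{n-2}\dd t$ and the unique $O(n)$-invariant measure of mass $|\Sph|\,|\mathbb S^{n-2}|$ on orthonormal pairs $(\omega,\eta)$.

Applying \eqref{coarea} and \eqref{lower}, and then \eqref{area}, we obtain
\begin{align*}
\iint F\bigl(\nu(u',u''),u'-u''\bigr)\,\dd\sigma(u')\dd\sigma(u'')
&\leq\frac{2}{\kappa_-}\int_{\R^n}\int_{\Sigma_\xi}F(\nu_\xi(p),\xi)\,\dd\HH(p)\,\frac{\dd\xi}{|\xi|}\\
&\leq\frac{2}{\kappa_-^{n-1}}\int_{\R^n}\int_{\Sph\cap\xi^\perp}F(\omega,\xi)\,\dd\HH(\omega)\,\frac{\dd\xi}{|\xi|}.
\end{align*}
By \eqref{polar}, this is the required inequality.\qed

\begin{remark}[The refined constant in the plane]
When $n=2$, Theorem 4.20 of \cite{BGNO} replaces $Q(S)^{1/2}$ in Theorem \ref{thm:St} by a multiple of $\Lambda(S)$, where
\[
\Lambda(S)^2=\sup_{u'\neq u''}\frac{|u'-u''|\,K(m(u',u''))}{|N(u')\wedge N(u'')|}.
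\]
This also follows from the argument above. Using the definition of $\Lambda(S)$ in place of \eqref{lower} in Step 2 bounds the left-hand side of \eqref{HS}, for $E=N(A)$, by
\[
\Lambda(S)^2\int_E\frac{M(\omega)^2}{K(N^{-1}(\omega))}\,\dd\omega=\Lambda(S)^2\int_AM(N(u))^2\,\dd\sigma(u).
\]
Hence Theorem \ref{thm:St} holds in the plane with constant $\Lambda(S)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. 150 (1997), 356--382.

\bibitem{BBGNO} J. Bennett, N. Bez, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{Mizohata--Takeuchi inequalities for orthonormal systems}, arXiv:2506.03783.

\bibitem{BGNO} J. Bennett, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{A phase-space approach to weighted Fourier extension inequalities}, arXiv:2406.14886.

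\bibitem{Cairo} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{CFKOZZ} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

\bibitem{DMV} S. Dendrinos, A. Mustata and M. Vitturi, \emph{A restricted $2$-plane transform related to Fourier restriction for surfaces of codimension $2$}, arXiv:2209.15530.

\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. 6 (1999), 1--15.

\bibitem{MRS} M. Meyer, S. Reisner and M. Schmuckenschl\"ager, \emph{The volume of the intersection of a convex body with its translates}, Mathematika 40 (1993), 278--289.

\bibitem{Stein} E. M. Stein, \emph{Some problems in harmonic analysis}, Proc. Sympos. Pure Math. 35, Part 1, Amer. Math. Soc., 1979, 3--20.

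\bibitem{Tierney} A. Tierney, \emph{Wigner representations and weighted $L^2$ inequalities for the Fourier extension operator for curves}, arXiv:2611.38182.

\end{thebibliography}

\end{document}
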